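\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Ray-tracing in numerical spacetimes at a cost set by the entropy of light rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ray-tracing algorithm for arbitrary smooth 3+1 metrics is presented, together with a proof of its convergence rate. It replaces pixels by curved patches that follow the stretching of the observer's past light cone. For rays of duration $T$, the number of patches grows like $e^{hT}$, where $h$ is the entropy of the rays. This growth rate is optimal for convex domains. The image and the flux of a smooth medium and of opaque bodies in general position are obtained with accuracy $\eps$ in $\eps^{-h/\kappa-o(1)}$ operations, where $\kappa$ is the escape rate. The exponent $h/\kappa$ vanishes for the subextremal Kerr metric and for all nearby stationary axisymmetric metrics, integrable or not. It is arbitrarily small for sufficiently small time-dependent perturbations without symmetry. In comparison, rectangular pixels, adaptive or not, must number at least of order $1/\eps$ to render an image with a sharp edge.
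\end{abstract}

\maketitle

\section{Introduction}

Computed pictures of black holes began with the orbiting star of~\cite{cunningham73} and the thin disk of~\cite{luminet79}. With the GYOTO code, Vincent \etal~\cite{gyoto,vincent12} extended such computations to metrics that are known only numerically, in 3+1 form. Their method follows one null geodesic per pixel backward in time and sums the intensities. Its convergence with the number of pixels was checked on examples.

Later work has treated binary black holes~\cite{bohn15}, chaotic lensing~\cite{cunha16} and general or tabulated metrics~\cite{arcmancer,skylight}. The exponentially thin photon rings~\cite{johnson20} have prompted better ways of sampling the screen. Some codes subdivide pixels recursively~\cite{gelles21,white22,foort}. Others adapt the grid to the lensing bands, either in the Kerr metric, by using its integrability~\cite{aart}, or in particular non-Kerr metrics~\cite{fathi26}. These methods bring large savings, but their convergence is algebraic. If the image has a sharp edge, an $L^1$ error $\eps$ requires at least of order $1/\eps$ rectangular cells, whatever the refinement criterion and the fixed order of interpolation (Appendix~C). The present paper goes beyond this in two respects.

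Firstly, it bounds the cost of ray-tracing in any smooth metric, with no assumption of symmetry or hyperbolicity. The relevant quantity is the number of distinguishable rays. The amount by which they are demagnified does not enter (theorems~\ref{th:atlas} and~\ref{th:image}).

Secondly, it shows that black hole images and fluxes, photon rings and edges included, can be computed with an error that decays faster than any power of the work. This holds for every stationary axisymmetric metric with a regular photon shell (theorem~\ref{th:shell}). We know of no earlier result of this kind for non-integrable metrics.

The algorithm carries pieces of the light cone backward in time, as wavefront construction does in seismology~\cite{vinje93}. After each time step the pieces are cut and reparametrized so that their derivatives stay bounded. This reparametrization is due to Yomdin~\cite{yomdin87} and Gromov~\cite{gromov87}, who used it to bound volume growth by entropy. Its use in computational geometry is discussed in~\cite{yomdin15}. What is added here is a version driven only by approximately traced rays, the treatment of radiative transfer and opaque bodies, and the resulting cost bounds.

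\section{Ray-tracing in a numerically computed metric}

\subsection{Geodesic equations}

Let $(N,\beta^i,\gamma_{ij})$ be the lapse, shift and 3-metric in Cartesian-like coordinates. Photons obey Hamilton's equations for $\mathcal H=N\sqrt{\gamma^{ij}p_ip_j}-\beta^ip_i$. We use the backward time $s=t_{\rm obs}-t$, and we set $\hat p=p/|p|$ and $y=\ln|p|$, where $|p|$ is the Euclidean length. By homogeneity,
\be\label{e:geod}
\dot x=-\partial_p\mathcal H,\qquad
\dot{\hat p}=\partial_x\mathcal H-(\hat p\cdot\partial_x\mathcal H)\,\hat p,\qquad
\dot y=\hat p\cdot\partial_x\mathcal H ,
\ee
with $\mathcal H$ evaluated at $p=\hat p$. The first two equations form a closed system $\dot z=V(s,z)$ for $z=(x,\hat p)\in\mathbb R^6$.

The computational domain is $\{b(s,x)<0\}$. It excludes the far zone and a neighbourhood of each horizon. The levels $b=1$ and $b=2$ serve as margins. We assume that $\{b\le2\}$ stays in a bounded region, and that $b$ and the right-hand sides of (\ref{e:geod}) are extended beyond it with bounded derivatives of all orders. The Lipschitz constant of $V$ in the maximum norm is denoted by $\ell$.

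The screen is the square $U=(0,1)^2$. A smooth embedding $\iota$ of its closure gives the initial condition $\iota(\omega)$, which lies in the domain and belongs to the observer's sky. The corresponding ray is $Z(s,\omega)$.

For $c=0,1,2$, let $S_c(t)$ be the set of $\omega$ whose ray satisfies $b<c$ on $[0,t]$. Two such rays are \emph{$\delta$-separated} if their distance exceeds $\delta$ at some $s\le t$. Let $\mathcal N_c(T,\delta)$ be the largest number of pairwise $\delta$-separated rays in any one of the sets $S_c(t)$ with $t\le T$. The \emph{entropy} and the \emph{escape rate} are
\be
h=\lim_{\delta\to0}\limsup_{T\to\infty}\frac{\ln\mathcal N_1(T,\delta)}{T},\qquad
\kappa=\liminf_{T\to\infty}\frac{-\ln|S_0(T)|}{T},
\ee
where $|S|$ is the area of $S$. Gronwall's inequality gives $h\le2\ell$.

\subsection{Cost of the computation}\label{s:cost}

We count operations on real numbers. An operation is an arithmetic operation, a comparison, or the extraction of a real root of a polynomial of bounded degree. Constants denoted by $C$ never depend on $T$ or $\eps$.

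The geodesic integrator is used as a black box. We assume that, for every $\eta>0$, a ray and the transfer quantities along it can be obtained at any time $s\le T$, with accuracy $\rho$, in at most
\be\label{e:ray}
C_\eta\,(e^T/\rho)^\eta
\ee
operations. The other given functions are assumed to be no more expensive.

A Runge--Kutta scheme of sufficiently high order meets this requirement, since its error at order $q$ and step $\Delta s$ is at most $Ce^{CT}\Delta s^q$. The field $V$ is needed only to accuracy $\rho e^{-CT}$. Thus (\ref{e:ray}) holds for metrics given by formulae. It also holds for smooth metrics given by spectral expansions, as in~\cite{gyoto}, because the truncation error decays faster than any power of the number of coefficients.

\subsection{An atlas of rays}

For a map $g$ defined on $U$, let $|g|_k$ be the supremum of its partial derivatives of orders $1$ to $k$. An \emph{atlas} of order $k$, level $c$ and depth $T$ is a finite family of \emph{patches} $\psi:U\to U$, with times $T_\psi\le T$, such that:
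\begin{enumerate}
\item each $\psi$ is a $C^k$ diffeomorphism onto its image, with $|\psi|_k\le1$, and the images are disjoint and cover $U$ up to a null set;
\item for $s\le T_\psi+1$, the derivatives of $Z(s,\psi(u))$ of orders $1$ to $k$ in $(s,u)$ are bounded by a constant independent of $\psi$ and $T$;
\item either $T_\psi=T$, or no ray of the patch belongs to $S_c(T_\psi)$.
\end{enumerate}

\begin{theorem}\label{th:atlas}
Let $k\ge1$, $\eta>0$ and $c\in\{0,1\}$. There is a $\delta>0$, depending only on $k$, $\eta$ and bounds on finitely many derivatives of $V$ and $b$, such that for every $T$ an atlas can be built with at most
\be\label{e:upper}
C\,e^{\eta T}\,\mathcal N_{c+1}(T,\delta)
\ee
patches, rays and operations. Conversely, for all $\delta'\in(0,1)$, every atlas has at least $C^{-1}\delta'^2\,\mathcal N_c(T,\delta')$ patches, where $C$ depends only on the constant in (ii).
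\end{theorem}

Suppose that every ray reaching $b=0$ goes on to $b=1$ within a fixed time $t_0$. This is the case for boundaries that are strictly convex with respect to light rays, such as spheres on either side of the Kerr photon region. Then $\mathcal N_1(T,\delta)\le\mathcal N_0(T,\delta e^{-\ell t_0})$, and the two bounds show that the optimal growth rate of an atlas of level $0$ is exactly $h$.

The converse statement is elementary. Take $\delta'$-separated rays in $S_c(t)$. After a small displacement they all lie in patches, and these patches have $T_\psi\ge t$ by (iii). By (ii), two of the rays in the same patch have parameters at least $\delta'/C$ apart. Each patch therefore holds at most $C\delta'^{-2}$ of them.

The direct statement is proved in the next two subsections.

\subsection{Implementation}

A set or function is \emph{semi-algebraic} if it is defined by finitely many polynomial equalities and inequalities. In a semi-algebraic \emph{family}, the polynomials also depend on real parameters. By quantifier elimination~\cite{bpr}, a member of a fixed family of functions can be evaluated in a bounded number of operations, and so can its derivatives. The following form of the Yomdin--Gromov lemma is derived in Appendix~A.

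\begin{lemma}\label{l:tile}
Let $k\ge1$ and $c_0>0$. Let $D\subset U$ and $P:D\to[-1,1]^d$ range over a semi-algebraic family. Then $D$ is, up to a null set, the disjoint union of the images of a bounded number of $C^k$ diffeomorphisms $\phi$ defined on $U$, with $|\phi|_k\le c_0$ and $|P\circ\phi|_k\le c_0$. The maps $\phi$ depend semi-algebraically on the parameters.
\end{lemma}

We fix a time step $\tau\ge1$, set $\Lambda=e^{\ell\tau}$, and then take $\delta$ small. The patches are built in generations. Those of generation $n$ satisfy
\be\label{e:inv}
|\psi|_k\le1,\qquad |Z(j\tau,\psi)|_k\le\delta\quad(0\le j\le n).
\ee
Generation $0$ is a division of the screen into small equal squares.

\subsubsection*{Stop conditions:}
If $n\tau\ge T$, the patch is kept with $T_\psi=T$. Otherwise we trace its central ray and compute, to within $1/8$, the maximum of $b$ over $[0,n\tau]$. By (\ref{e:inv}), $b$ varies by at most $C\Lambda\delta$ across the patch at each of these times. We take $\delta$ small enough for this variation to be less than $1/8$.

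If the computed maximum is at least $c+1/2$, every ray of the patch has crossed $b=c$, and the patch is kept with $T_\psi=n\tau$. If not, all its rays are in $S_{c+1}(n\tau)$. The patch is then called \emph{live} and is refined.

\subsubsection*{Refinement:}
Let $G=Z((n+1)\tau,\psi)/\delta$. The flow over one step has first derivative bounded by $\Lambda$, and its higher derivatives are bounded in terms of $k$, $\tau$ and $V$. The chain rule and (\ref{e:inv}) give $|G|_k\le\Lambda+C\delta$, which is at most $2\Lambda$ for small $\delta$.

Divide $U$ into $m^2$ equal squares, with $m=\lceil(2\Lambda)^{1/k}\rceil$, and let $A$ be the affine map onto one of them. The derivatives of order exactly $k$ of $G\circ A$ are bounded by $1$. Trace rays with accuracy $\delta$ through a fixed set of interpolation nodes, and let $P$ be the resulting polynomial of degree less than $k$. Interpolation reproduces the Taylor polynomial of that degree, so
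\be\label{e:interp}
\sup|G\circ A-P|+|G\circ A-P|_k\le C_1 ,
\ee
where $C_1\ge1$ depends only on $k$.

For $q\in\mathbb Z^6$, let $D_q=\{u\in U:P(u)-q\in[0,1)^6\}$. These sets partition $U$, and at most $C\Lambda^6$ of them are non-empty. Apply lemma~\ref{l:tile} to $P-q$ on each $D_q$. We choose $c_0\le1/2$ so small that $|\phi|_k\le c_0$ implies
\be\label{e:contract}
|g\circ\phi|_k\le|g|_k/(2C_1)\quad\mbox{for every } g .
\ee
This is possible because each term in the chain rule contains a derivative of $\phi$. The lemma yields at most $C_2$ maps $\phi$ for each $q$. The family consists of all polynomials of degree less than $k$, so $C_2$ depends only on $k$. In particular, it does not depend on $\tau$.

The \emph{children} of $\psi$ are the maps $\psi\circ A\circ\phi$, and $q$ is their \emph{label}. They inherit the bounds (\ref{e:inv}) for $j\le n$, by (\ref{e:contract}). The bound for $j=n+1$ follows from (\ref{e:interp}) and (\ref{e:contract}):
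\be
|G\circ A\circ\phi|_k\le|P\circ\phi|_k+|(G\circ A-P)\circ\phi|_k\le c_0+\frac12\le1 .
\ee
The patches that are kept satisfy (i) and (iii) by construction. They satisfy (ii) by (\ref{e:inv}), since the flow over a time $\tau+1$ has bounded derivatives.

\subsection{Number of patches}

A patch of generation $n$ carries the labels $(q_1,\dots,q_n)$ of its ancestors and of itself. By (\ref{e:interp}), each of its rays satisfies
\be\label{e:label}
|Z(j\tau,\omega)/\delta-q_j|\le C_1+1\quad(1\le j\le n).
\ee
A given parent has at most $m^2C_2\le16C_2\Lambda^{2/k}$ children with a given label. Hence at most $C(16C_2\Lambda^{2/k})^n$ patches share a given sequence of labels.

Now take a maximal $\delta$-separated subset of $S_{c+1}(n\tau)$, where $n\tau<T$. It has at most $\mathcal N_{c+1}(T,\delta)$ elements. The central ray of any live patch stays within $\delta$ of one of them. Once that element is fixed, (\ref{e:label}) leaves at most $(2C_1+5)^6$ choices for each $q_j$. The number of live patches of generation $n$ is therefore at most
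\be
C\left(C_3\,e^{2\ell\tau/k}\right)^n\mathcal N_{c+1}(T,\delta),
\ee
where $C_3$ depends only on $k$.

The parameters are chosen in the following order. We increase $k$, if needed, so that $2\ell/k\le\eta/4$. We take $\tau$ so that $C_3\le e^{\eta\tau/4}$. Finally we fix $\delta$ as above. Each generation then has at most $Ce^{\eta T/2}\mathcal N_{c+1}(T,\delta)$ live patches.

A live patch has a bounded number of children and requires a bounded number of rays. A patch is stored as a composition of $O(T)$ semi-algebraic maps, so its evaluation takes $O(T)$ operations. These factors, the number of generations and the cost (\ref{e:ray}) are together at most $Ce^{\eta T/2}$. This proves theorem~\ref{th:atlas}.

\section{Image and flux computation}

\subsection{Radiative transfer and astrophysical objects}

The scene contains a medium and finitely many opaque surfaces
\be
\mathcal O_j=\{f_j(s,x)=0,\ e_j(s,x)\ge0\},
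\ee
none of which contains the observer. A moving star has $e_j=1$. For a thin disk, $f_j$ is the height and $e_j$ defines the rims. One of the surfaces is a wall, placed at a slightly negative level of $b$ and enclosing the observer. Every ray thus meets a surface before it leaves the domain.

Let $\mathcal E$ and $\mathcal A\ge0$ be the emission and absorption coefficients for the invariant intensity, per unit coordinate time. Let $B_j$ be the invariant intensity emitted by $\mathcal O_j$. They are functions of $(s,z,y)$. We assume that they are bounded with all their derivatives, and that $f_j$ and $e_j$ have bounded derivatives. At a fixed observed frequency, set
\be
\mathcal T(s)=\int_0^s\mathcal A\,\D s',\qquad
J_j(s,\omega)=\int_0^se^{-\mathcal T}\mathcal E\,\D s'+e^{-\mathcal T(s)}B_j .
\ee
If the ray first meets a surface at time $s_*$, and this surface is $\mathcal O_j$, the observed intensity is $\mathcal I(\omega)=J_j(s_*,\omega)$. The flux is
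\be
F=\int_U\mathcal I\,w\,\D^2\omega ,
\ee
where the smooth weight $w$ contains the solid angle, the projection factor and $\nu_{\rm obs}^3$. Other weights give moments of the image or interferometric visibilities.

The image is ill-conditioned if too many rays graze a surface. We say that a ray is \emph{near} $\mathcal O_j$ when $|f_j|\le\rho$ and $e_j\ge-\rho$. A ray with $s_*\le T$ is \emph{grazing} if, at some time $s\le s_*+\rho$, it is near some $\mathcal O_j$ and one of the following holds:
\begin{itemize}
\item $|\D f_j/\D s|\le\rho$;
\item $e_j\le\rho$;
\item it is also near another surface.
\end{itemize}
Let $\mathcal G(T,\rho)$ be the set of these rays. The scene is \emph{in general position} if, for some $\chi>0$,
\be\label{e:generic}
|\mathcal G(T,\rho)|\le C\,e^{T/\chi}\rho^{\chi}\qquad(T\ge1,\ 0<\rho<1).
\ee
Appendix~B shows that, for any metric and any scene, (\ref{e:generic}) holds after almost every small constant shift of the functions $f_j$ and $e_j$.

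\begin{theorem}\label{th:image}
Suppose that $\kappa>0$ and that the scene is in general position. For every $\eta>0$ and $\eps\in(0,1)$, one can compute the flux to within $\eps$, and an image $\tilde{\mathcal I}$ with $\int_U|\tilde{\mathcal I}-\mathcal I|\,\D^2\omega\le\eps$, using at most
\be\label{e:cost}
C\,\eps^{-h/\kappa-\eta}
\ee
rays and operations. The image is given on at most that many cells, on each of which it is a semi-algebraic function of bounded degree of the patch coordinates.
\end{theorem}

\subsection{Image computation}

It suffices to treat small $\eps$. Take finite numbers $0<\kappa_1<\kappa_2<\kappa$ and set $T=\kappa_1^{-1}\ln(1/\eps)$. If $\kappa_1$ is chosen suitably, theorem~\ref{th:atlas} provides, for any order $k$, an atlas of level $0$ at cost $C\Pi$, where $\Pi=\eps^{-h/\kappa-\eta/2}$.

By (\ref{e:generic}), there is a fixed power $\rho$ of $\eps$ such that $|\mathcal G(T,\rho)|\le\eps^2$. Set $\sigma=\eps^2\rho^2/\Pi$. Let $\vartheta$ be the reciprocal of an integer, with $\vartheta\sim\eps^{\eta'}$ and $\eta'$ a small multiple of $\eta$. Last, choose the order $k$ so large that
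\be\label{e:mesh}
\vartheta^{k-6}\le\eps\sigma .
\ee

On each patch, regard $f_j$, $e_j$ and $J_j$ as functions of $(s,u)$. By property (ii), their derivatives up to order $k$ are bounded by a polynomial in $T$. Indeed, $y$, $\mathcal T$ and $J_j$ are obtained by successive integrations in $s$, and $e^{-\mathcal T}\le1$.

Cut $[0,T_\psi+1]\times U$ into boxes of side at most $\vartheta$. On each box, interpolate these functions with degree $k-1$ in each variable, from rays traced with accuracy $\eps\sigma$. The nodes in $s$ include both ends of the interval, so that the interpolants $\tilde f_j$, $\tilde e_j$, $\tilde J_j$ are continuous in $s$. Their errors are at most $\sigma$, by (\ref{e:mesh}).

Let $\tilde s$ be the first time at which $\tilde f_i=0$ and $\tilde e_i\ge0$ for some $i$, the least such $i$ being taken. We define $\tilde{\mathcal I}=\tilde J_i(\tilde s,u)$, and $\tilde{\mathcal I}=0$ if there is no such time.

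Consider a non-grazing ray that stops on $\mathcal O_j$ at $s_*\le T$. Property (iii) gives $s_*\le T_\psi$. Put $d=\sigma/\rho$, so that $d\le\eps^2\rho$. Suppose that $|f_i|\le\sigma$ and $e_i\ge-\sigma$ at some time $s_1\le s_*+d$. The ray is then near $\mathcal O_i$ throughout $[s_1-d,s_1+d]$. This interval lies in $s>0$, because the observer is not near any surface. As the ray is not grazing, $|\D f_i/\D s|>\rho$ and $e_i>\rho$ on the interval. This has two consequences.
\begin{itemize}
\item The function $f_i$ vanishes in the interval, and so $s_*\le s_1+d$.
\item For $s_1=s_*$ and $i=j$, the values $f_j(s_*\pm d)$ have opposite signs and exceed $\sigma$ in modulus. Hence $\tilde f_j$ vanishes between these times, with $\tilde e_j>0$, and so $\tilde s\le s_*+d$.
\end{itemize}
Applying the first consequence with $s_1=\tilde s$ gives $|\tilde s-s_*|\le d$. At time $\tilde s$ the ray is near both $\mathcal O_j$ and the selected surface, so these two surfaces coincide. Since $\partial_sJ_j$ is bounded, $|\tilde{\mathcal I}-\mathcal I|\le Cd$.

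For the other rays we use $|\tilde{\mathcal I}|\le CT$ and $|\mathcal I|\le C(1+s_*)$. A ray with $s_*>t$ belongs to $S_0(t)$, and $|S_0(t)|\le Ce^{-\kappa_2t}$. Thus
\be
\fl\int_U|\tilde{\mathcal I}-\mathcal I|\,\D^2\omega\le Cd+CT\,|\mathcal G(T,\rho)|+CT\,|S_0(T)|+C\int_T^\infty|S_0(t)|\,\D t=o(\eps).
\ee

\subsection{Flux computation}

It remains to integrate $\tilde{\mathcal I}$, which is discontinuous. Fix a patch and one square of the mesh in $u$. Above this square lie $\mu=O(T/\vartheta)$ boxes. For each box, consider the set of $u$ for which a surface is met within the box, together with the value of $\tilde J_i$ at the first such meeting. These sets and functions belong to a fixed semi-algebraic family, whose parameters are the interpolation data.

A cylindrical decomposition~\cite{bpr} adapted to the $\mu$ sets has $O(\mu^2)$ critical abscissae, with $O(\mu)$ curves between two consecutive ones. It therefore has $O(\mu^3)$ open cells, each bounded by two vertical lines and two algebraic arcs of bounded degree. It is computed in $C\mu^{C_0}$ operations, where $C_0$ is an absolute constant. On each cell the first box containing a meeting does not change. Hence $\tilde{\mathcal I}$ is there a member of a fixed semi-algebraic family, which is the description announced in the theorem.

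Apply lemma~\ref{l:tile} to $\tilde{\mathcal I}/(CT)$ on each cell. This splits $\int\tilde{\mathcal I}w$ into at most $C\Pi T^3\vartheta^{-5}$ terms of the form
\be
\int_U(\tilde{\mathcal I}w)(\psi\circ\phi)\,|\det D(\psi\circ\phi)|\,\D^2u .
\ee
The determinant has constant sign, so the integrand has derivatives up to order $k-1$ bounded by $CT$. A composite Gauss rule of step $\vartheta$ and sufficiently high order computes each term to within $CT\vartheta^{k-1}$. By (\ref{e:mesh}), the total error is at most $C\Pi T^4\vartheta^{k-6}=o(\eps)$.

The whole computation costs $C\Pi$, times a power of $T/\vartheta$ with an absolute exponent, times the cost (\ref{e:ray}) of one ray. Taking $\eta'$ and the exponent in (\ref{e:ray}) small enough gives (\ref{e:cost}). This proves theorem~\ref{th:image}.

\section{Ray-tracing around black holes}

\subsection{Regular photon shells}

Let the metric and $b$ now be stationary and invariant under rotations about the $x^3$ axis. Write $V_0$ for the vector field and $\Phi_s$ for its flow, and let $X=\{b\le2,\ |\hat p|=1\}$, which is five-dimensional. Let $\Gamma$ be the set of points whose orbit stays in $X$ for all $s\ge0$. Let $K$ be the set of those whose orbit stays in $X$ for all $s\in\mathbb R$.

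Suppose that $K$ is a compact three-dimensional $C^1$ manifold in the interior of $X$, and that it is \emph{normally hyperbolic}. This means that one normal direction expands and the other contracts, both at a rate at least $\lambda$, while tangent vectors grow in either time direction at a rate at most $\nu$, with $0\le\nu<\lambda$. By the stable manifold theorem~\cite{hps}, $\Gamma$ then lies in an invariant $C^1$ hypersurface $W$. We call the photon shell \emph{regular} if, in addition, the screen $\iota$ is transverse to $W$ wherever it meets $\Gamma$.

\begin{theorem}\label{th:shell}
(a) A stationary axisymmetric metric with a regular photon shell has $h=0$ and $\kappa>0$. Its images and fluxes, for scenes in general position, therefore cost at most $C_\eta\,\eps^{-\eta}$ for every $\eta>0$.

(b) Given such a metric and $\eta>0$, there is a $k$ such that $h/\kappa\le\eta$ for every smooth metric and screen whose $V$ and $\iota$ are sufficiently close to the given ones in $C^k$, uniformly in $s$. The perturbation may depend on time and need not have any symmetry.

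(c) Let $|a|<M$, and let the domain be a shell $r_1<r<r_2$ outside the horizon that contains the photon region. The Kerr photon shell is then regular for every observer in the domain. It remains regular under sufficiently small stationary axisymmetric perturbations.
\end{theorem}

The proof uses the following observation twice. Let $\mathcal V$ be an open neighbourhood of $\Gamma$. By compactness, every orbit of $V_0$ starting in $X\setminus\mathcal V$ exceeds $b=2$ by a fixed margin within a fixed time $t_{\mathcal V}$. The same is true for $V$ close to $V_0$. Consequently,
\be\label{e:stay}
\omega\in S_2(t)\quad\Longrightarrow\quad Z(s,\omega)\in\mathcal V\ \mbox{ for }0\le s\le t-t_{\mathcal V}.
\ee

\subsection{Entropy}

We first show that $\Phi$ has zero topological entropy on $\Gamma$. Every invariant probability measure on $\Gamma$ is supported in $K$. By the variational principle~\cite{kh}, it is enough to consider ergodic measures on $K$.

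Suppose that one of them has positive entropy. Ruelle's inequality~\cite{ruelle78} bounds the entropy by the sum of the positive Lyapunov exponents. Applied on $K$ in both time directions, it gives one positive and one negative exponent. As $K$ has dimension three, at most one exponent vanishes.

Now $V_0$ and the generator of rotations are both tangent to $K$ and invariant under the flow. By recurrence, each has exponent zero wherever it does not vanish. They must thus be linearly dependent almost everywhere. Where the generator vanishes, the ray runs along the axis, and such rays form a one-dimensional set. Elsewhere $V_0$ is a multiple of the generator, so the orbit is a point or a circle. Neither case allows positive entropy, which is a contradiction.

Fix $\eta>0$. Let $\delta$ be given by theorem~\ref{th:atlas} with $c=1$; the same $\delta$ serves for all $V$ in a $C^k$ neighbourhood of $V_0$, for some $k$. Since the entropy on $\Gamma$ is zero, there are a time $t_1$ and at most $e^{\eta t_1}$ orbit segments of length $t_1$ such that every orbit starting in $\Gamma$ stays within $\delta/4$ of one of them during $[0,t_1]$. By continuity, this remains true with $\delta/2$ for the orbits of any $V$ close to $V_0$ that start, at any time, in a small neighbourhood $\mathcal V$ of $\Gamma$.

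By (\ref{e:stay}), a ray of $S_2(t)$ can be coded by one such segment per interval of length $t_1$, except for a final stretch of bounded duration. A bounded number of small cells codes that stretch. Rays with the same code are not $\delta$-separated, so $\mathcal N_2(T,\delta)\le Ce^{\eta T}$. The two halves of theorem~\ref{th:atlas} then give
\be
\mathcal N_1(T,\delta')\le C\delta'^{-2}e^{2\eta T}\quad\mbox{for all }\delta'\in(0,1).
\ee
Hence $h\le2\eta$ for all $V$ in a neighbourhood of $V_0$ that depends on $\eta$. In particular, $h=0$ for $V_0$.

\subsection{Escape rate}

We begin with a standard cone argument. For a vector $v$ tangent to $X$ at $z\in\Gamma$, let $v^\perp$ be the length of its component normal to $W$. Since $W$ is invariant, $(D\Phi_sv)^\perp=m_s(z)\,v^\perp$, where $m_s$ is multiplicative along orbits.

The orbits in $\Gamma$ approach $K$ uniformly. After a slight change of $\nu<\lambda$, we therefore have, on all of $\Gamma$, the bound $m_s\ge e^{\lambda s}/C$ and the bound $Ce^{\nu s}$ on the growth of vectors tangent to $W$. At integer times, the tangential part $\xi_n$ of $D\Phi_nv$ obeys $\xi_{n+1}=D\Phi_1\xi_n+O(m_nv^\perp)$. We solve this recurrence and use $m_i\le Ce^{-\lambda(n-i)}m_n$ to obtain
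\be\label{e:cone}
|D\Phi_nv|\le C_4\left(e^{\nu n}|v|+m_nv^\perp\right).
\ee

Choose $\alpha\le1/(4C_4)$ so small that, wherever the screen meets $\Gamma$, it has a non-zero tangent vector with $v^\perp\ge2\alpha|v|$. Choose $n$ such that $\alpha m_n\ge\max(4,e^{\nu n})$ on $\Gamma$. If $v^\perp\ge\alpha|v|$, then (\ref{e:cone}) shows that $v'=D\Phi_nv$ satisfies
\be
v'^\perp\ge2\alpha|v'|,\qquad |v'|\ge4|v| .
\ee
Extend the normal direction continuously to a neighbourhood of $\Gamma$. On a smaller neighbourhood $\mathcal V$, and for $V$ close to $V_0$ in $C^1$, the flow over a time $n$ still preserves the cone $v^\perp\ge\alpha|v|$ and at least doubles its vectors. The screen still has a tangent vector in this cone at each of its points in $\mathcal V$. With (\ref{e:stay}), this gives
\be\label{e:demag}
\|\partial_\omega Z(T,\omega)\|\ge e^{\lambda_0T}/C\quad\mbox{for }\omega\in S_0(T),\qquad\lambda_0=\frac{\ln2}{n}.
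\ee

Take now an atlas of level $0$ and depth $T$. For any $\eta>0$, it can be chosen with at most $Ce^{(h+\eta)T}$ patches. Up to a null set, $S_0(T)$ is covered by the patches with $T_\psi=T$. On these, both $D\psi$ and $\partial_\omega Z\,D\psi$ are bounded. By (\ref{e:demag}), the component of $D\psi$ along the most expanded direction of $\partial_\omega Z$ is then $O(e^{-\lambda_0T})$. Hence $|\det D\psi|\le Ce^{-\lambda_0T}$ on $\psi^{-1}(S_0(T))$.

Summing over the patches gives $|S_0(T)|\le Ce^{(h+\eta-\lambda_0)T}$, and so $\kappa\ge\lambda_0-h$. The number $\lambda_0$ does not depend on the perturbation, while $h$ is as small as we please. Parts (a) and (b) follow.

\subsection{An illustrative example: the Kerr metric}

For $|a|<M$, the trapped null geodesics of the Kerr metric form a normally hyperbolic manifold~\cite[section 3]{dyatlov15}. After quotienting by time translations and by the scale of $p$, it is the manifold $K$ above. Only transversality remains to be checked. It is closely related to the smoothness of the shadow's edge on the observer's sky~\cite{paganini}.

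In Boyer--Lindquist coordinates, put $E=-p_t$, $L=p_\varphi$, $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Then
\be\label{e:kerr}
\Sigma\,g^{\alpha\beta}p_\alpha p_\beta=\Delta p_r^2-\Psi(r)+\mathcal K ,
\ee
where
\be
\Psi=\frac{[E(r^2+a^2)-aL]^2}{\Delta},\qquad
\mathcal K=p_\theta^2+\left(aE\sin\theta-\frac{L}{\sin\theta}\right)^2 .
\ee
The quantities $E$, $L$ and $\mathcal K$ are conserved. On $K$ we have $p_r=0$ and $r=r_0(E,L)$, a non-degenerate minimum of $\Psi$~\cite{dyatlov15}. The function $Y=\mathcal K-\Psi(r_0(E,L))$ therefore vanishes on $W$. Consider a point of $\Gamma$ on the observer's sky.

If $p_r\neq0$, then $(E,L,p_\theta)$ are local coordinates on the observer's null cone. (On the axis, one uses regular angular momenta instead of $L$ and $p_\theta$.) Because $\Psi'(r_0)=0$, the derivative $\partial Y/\partial E$ equals the $E$-derivative of (\ref{e:kerr}) at $r=r_0$, $p_r=0$. This is $-2\Sigma\,p^t$ for a non-zero null vector $p$, and it cannot vanish since the slices are spacelike. As $Y$ is homogeneous and vanishes at the point, its differential along the sky is non-zero. The sky is thus transverse to $W$.

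If $p_r=0$, the radial motion is symmetric about this instant, so the point belongs to $K$. On $W$ we have $\Delta p_r^2=\Psi(r)-\Psi(r_0)$. A vector tangent to $W$ at this point thus has $|\delta p_r|$ proportional to $|\delta(r-r_0)|$. The vector $\partial/\partial p_r$ is tangent to the sky and violates this relation, so transversality holds again.

Under a small stationary perturbation, the trapped set remains a normally hyperbolic manifold, and $W$ moves little in $C^1$~\cite{hps,dyatlov15}. Transversality is an open condition. This proves part (c).

\section{The method in a nutshell}

The computation has three stages:
\begin{itemize}
\item build the atlas up to a time $T\simeq\kappa^{-1}\ln(1/\eps)$, tracing a bounded number of rays per patch;
\item interpolate the transfer quantities on each patch, and locate the opaque surfaces by solving polynomial equations;
\item cut the patches along the edges so found, and apply Gauss quadrature.
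\end{itemize}
The first stage does not involve the scene. One atlas thus serves for different emission models and frequencies and, in a stationary metric, for all frames seen by a stationary observer.

The results are asymptotic, and the algorithm has not been implemented. The constants coming from lemma~\ref{l:tile} have not been estimated and may be very large, so no claim is made about running times at present-day accuracies. The metric and the medium must be smooth, which excludes shocks. When $h/\kappa$ is large, (\ref{e:cost}) need not improve on existing methods. Finally, the optimality in theorem~\ref{th:atlas} concerns the size of an atlas. It is not a lower bound for every conceivable way of computing a flux.

\section{Conclusion}

We have given a ray-tracing algorithm for smooth 3+1 metrics whose cost, for an image or a flux of accuracy $\eps$, is at most $\eps^{-h/\kappa-o(1)}$. Around a stationary axisymmetric black hole with a regular photon shell, the exponent vanishes. The convergence is then faster than any power, in spite of the sharp edges and the infinite sequence of photon rings. No Carter constant is needed, and small time-dependent perturbations raise the exponent only slightly.

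Two questions remain open. The first is whether lemma~\ref{l:tile} can be replaced by a cutting procedure efficient enough for a production code. The second is whether exponential convergence can be reached when the metric is analytic.

\appendix

\section{Tiling of semi-algebraic sets}

We use the Yomdin--Gromov lemma~\cite{gromov87,bn21} in its form for families~\cite[corollary 5.2]{pw06}. \emph{Consider a semi-algebraic family of subsets of a cube, of dimension $d_0$, and let $k\ge1$. Each member is the union of the images of a bounded number of $C^k$ maps defined on $(0,1)^{d_0}$, whose derivatives of orders $1$ to $k$ are bounded by $1$. These maps depend semi-algebraically on the parameters.} The images may overlap. A cylindrical refinement of the lemma is proved in~\cite{nz23}; in the plane, overlaps can be removed directly as follows.

We may suppose that $D$ has dimension two. The lemma, applied to the graph of $P$, gives maps $\zeta_i:U\to D$ that cover $D$ and satisfy $|\zeta_i|_k\le1$ and $|P\circ\zeta_i|_k\le1$. Let $R_i$ be the set of $u$ such that:
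\begin{itemize}
\item $\det D\zeta_i(u)\neq0$;
\item $\zeta_i(u)$ is not in the image of any earlier map;
\item $u$ is lexicographically least among the regular preimages of $\zeta_i(u)$ under $\zeta_i$.
\end{itemize}
The regular preimages form a discrete semi-algebraic set, so they are finite in number. Each $\zeta_i$ is injective on $R_i$. The sets $\zeta_i(R_i)$ are disjoint, and they cover $D$ except for critical values, which form a null set.

Up to finitely many curves, $R_i$ is a disjoint union of bands $\{u_1\in I,\ g_1(u_1)<u_2<g_2(u_1)\}$, with $g_1$ and $g_2$ continuous and semi-algebraic~\cite{bpr}. Repeat the same argument in dimension one for the graph of $(g_1,g_2)$. Up to finitely many points, it splits the interval $I$ into images of diffeomorphisms $\xi$ of $(0,1)$ such that $\xi$, $g_1\circ\xi$ and $g_2\circ\xi$ have derivatives up to order $k$ bounded by $1$. The maps
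\be
(v_1,v_2)\mapsto\big(\xi(v_1),\ (1-v_2)\,g_1(\xi(v_1))+v_2\,g_2(\xi(v_1))\big)
\ee
are diffeomorphisms with bounded derivatives, and they tile the band.

Compose them with $\zeta_i$, and divide $U$ into enough equal squares to bring the bounds down to $c_0$. Every step is semi-algebraic in the parameters and produces a bounded number of pieces. This proves lemma~\ref{l:tile}.

\section{Grazing rays}

Replace $f_j$ and $e_j$ by $f_j-c_j$ and $e_j-c_j'$, with the shifts in a small box. The rays do not depend on the shifts. A ray can be grazing only if, at some $s\le T+1$, one of the following holds:
\begin{enumerate}
\item $|f_j-c_j|\le\rho$ and $|\D f_j/\D s|\le\rho$;
\item $|f_j-c_j|\le\rho$ and $|e_j-c_j'|\le\rho$;
\item $|f_j-c_j|\le\rho$ and $|f_i-c_i|\le\rho$ for some $i\neq j$.
\end{enumerate}

Fix the ray, and cut $[0,T+1]$ into intervals of length $\sqrt\rho$. On an interval where $|\D f_j/\D s|\le\rho$ at some point, $f_j$ varies by $O(\rho)$, since its second derivative is bounded. Case (i) thus occurs for a set of shifts of measure $O(T\sqrt\rho)$. In cases (ii) and (iii), a pair of shifts lies within $\rho$ of a plane curve of length $O(T)$. This gives a set of measure $O(T\rho)$.

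Let $\mathcal M(T,\rho)$ be the area of the set of rays satisfying one of the three conditions. By Fubini's theorem, its integral over the shifts is $O(T\sqrt\rho)$. The sum of $T^{-3}\rho^{-1/4}\mathcal M(T,\rho)$ over integer $T$ and dyadic $\rho$ is therefore integrable, and hence finite for almost every shift. As $\mathcal M$ increases with both arguments, we obtain $|\mathcal G(T,\rho)|\le CT^3\rho^{1/4}$. This implies (\ref{e:generic}).

\section{Convergence of rectangular pixels}

We recall a classical limitation of rectangular cells (see e.g.~\cite{donoho99}). Suppose that $\mathcal I$ has distinct continuous limits on the two sides of a $C^1$ arc that is not parallel to the axes. The limb of a star is an example. Tile the screen by $N_{\rm pix}$ rectangles of any sizes, with sides parallel to the axes, and approximate $\mathcal I$ on each by a polynomial of fixed degree.

Shorten the arc until its slope and the values of $\mathcal I$ on each side are nearly constant. Let $l$ be its horizontal extent. It meets the $i$th rectangle in a sub-arc of extent $l_i$, and $\sum l_i=l$. The box spanned by this sub-arc lies in the rectangle and has area comparable to $l_i^2$.

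After rescaling this box to the unit square, $\mathcal I$ is close in $L^1$ to a fixed step function along the diagonal. That step function is at a positive distance from the polynomials of the given degree. The total error is therefore at least
\be
\frac1C\sum_il_i^2\ \ge\ \frac{l^2}{C\,N_{\rm pix}} .
\ee

\end{document}
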